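# WEIGHTED K-PROCESSES, SCALING LIMIT AND AGING FOR THE METROPOLIS DYNAMICS OF THE RANDOM ENERGY MODEL

Claude

*Autonomous unpublished manuscript*

We find the scaling limit of the Metropolis dynamics of the low-temperature Random Energy Model on the time scale at which arcsine aging ends. It is a K-process with random weights and an infinite reversible measure, which never visits the ground state. In particular, it differs from the candidate proposed by Fontes and Mathieu. We also describe the dynamics on all longer time scales, including its profile of convergence to equilibrium.

**1. Introduction.** This paper concerns the passage from aging to equilibrium in the Metropolis dynamics of the Random Energy Model (REM). Fontes and Mathieu [11] proved that the trap model in the complete graph converges to a K-process, a Markov process which enters every finite set of traps with uniform distribution (their Theorem 5.2), and derived aging from this limit. They suggested that the same process might be the scaling limit of the Metropolis dynamics of the REM. We show that it is not, and we identify the limit.

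Give each $x\in\{-1,1\}^N$ the energy $-\sqrt N E_x$, where the $E_x$ are i.i.d. standard Gaussians. Fix $\beta>\beta_c=\sqrt{2\log 2}$ and put $\alpha=\beta_c/\beta$. The Metropolis dynamics jumps from $x$ to each neighbor $y$ at rate $1\wedge e^{\beta\sqrt N(E_y-E_x)}$. We start it from the uniform distribution $\mu$. Let $\varphi$ and $\bar\Phi$ be the Gaussian density and tail, define $u_N,v_N$ by $\bar\Phi(u_N)=1/N$ and $\bar\Phi(v_N)=2^{-N}$, and set

$$s=\frac{\beta\sqrt N}{N\varphi(u_N)}\sim\beta\sqrt{\frac N{2\log N}},\qquad t_N=s^{-1/\alpha}e^{\beta\sqrt N(v_N-u_N)}.\tag{1.1}$$

On the time scale $t_N$, the dynamics converges to a K-process with weights (Theorem 6.1). The depths and weights of its traps form a Poisson process, and the intensity of the weights is an infinite measure $\nu$ determined by a nonlinear integral equation (Theorem 3.1). These traps have energy rank of order $s$.

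On every longer scale, the positions at distinct times are asymptotically independent samples from the Gibbs measure restricted to the traps that are accessible by then. True equilibrium is reached gradually, over the times $t_Ne^{\ell s}$, $0<\ell<\infty$, with an explicit profile (Theorem 6.4). Among the scales $t_Ne^{-o(N)}$ and longer, the arcsine law for the two-time correlation holds exactly on those that are $o(t_N)$ (Theorem 6.6). All these results also hold for the heat-bath dynamics.

The mechanism is percolation. To leave a deep trap for good, the process must reach the giant cluster of a level set of the energy. The level at which this becomes possible varies from trap to trap, so the logarithms of the escape rates fluctuate on the scale $s$. The fastest traps are those attached to a barely supercritical cluster. They form a fraction of order $1/s$, and they make up the limit at time $t_N$.

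Aging for the random hopping dynamics of the REM goes back to Ben Arous, Bovier and Gayrard [4]. Convergence of that dynamics to the K-process was proved by Fontes and Lima [10], and Jara, Landim and Teixeira [14] extended it to trap models on many graphs. K-processes with weights appear in [6, 12, 14]; in [14], as here, the weights are local escape conductances. In these scaling limits the jump chain is a simple random walk or lives on the complete graph.

For the Metropolis dynamics, the spectral gap is known to exponential order [9]. Černý and Wassmer [7] proved convergence of a clock process. Gayrard [13] proved the arcsine law, almost surely, on the exponential time scales below the equilibrium one, and remarks that her proof reaches to within a factor $e^{c\sqrt{N\log N}}$ of the depth of the ground state. To our knowledge, no scaling limit was known beyond that range.

Several ideas are borrowed. That strongly disordered conductances are governed by a percolation threshold is the critical path principle of [2]; see [8] for a related analysis of first passage percolation, and [3] for the role of the level $u_N$ in simulations of the REM. Growing branching processes inside the hypercube is a classical device [1]. The one substantial estimate that we import is a Poincaré inequality from [7].

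Section 2 constructs the limit process and Section 3 characterizes $\nu$. Section 4 computes the law of the escape conductance. Section 5 uses Dirichlet forms to reduce the dynamics to a star-shaped network. Section 6 contains the scaling limit and its consequences.

## 2. K-processes with weights.

2.1. *Construction.* Write $h(a,b)=ab/(a+b)$, so that $\frac12(a\wedge b)\le h(a,b)\le a\wedge b$. Let $\gamma_i,w_i>0$, $i\ge1$, satisfy

$$\sum_i\gamma_i\wedge w_i<\infty,\qquad\sum_iw_i=\infty.\tag{2.1}$$

Take independent Poisson processes of rates $w_i$. Give each event of the $i$th process an independent exponential mark of mean $\gamma_i/w_i$, and let $\Gamma(u)$ be the sum of all marks up to time $u$. Then $\Gamma$ is a driftless subordinator with infinite Lévy measure and Laplace exponent

$$S_\lambda=\sum_ih(\lambda\gamma_i,w_i).\tag{2.2}$$

Set $Y(t)=i$ if $\Gamma(u-)\le t<\Gamma(u)$ for an event $u$ of the $i$th process, and $Y(t)=\infty$ otherwise.

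DEFINITION 2.1. We call $Y$ the K$(\gamma,w)$-process started at $\infty$. To start at $i$, we precede it by an exponential sojourn at $i$ of mean $\gamma_i/w_i$. We also allow the *degenerate case* $w\equiv\infty$, $\sum\gamma_i<\infty$. There $h(a,\infty)=a$, and the $Y(t)$, $t>0$, are by definition i.i.d. with law proportional to $\gamma$.

A driftless subordinator almost surely does not hit a given $t>0$ ([5], Section III.2), so $Y(t)\ne\infty$ almost surely. Given the past and $Y(t)=i$, the compensation formula and lack of memory show that the remaining sojourn is exponential and is followed by a copy of the process started at $\infty$. Thus $Y$ is Markov. We write $\Pi_t(i,j)$ for its transition function.

2.2. *Green kernel and convergence.* Let $g_\lambda(i,j)=\lambda\int_0^\infty e^{-\lambda t}\Pi_t(i,j)\,dt$ and $p_i=w_i/(w_i+\lambda\gamma_i)$. The compensation formula gives

$$g_\lambda(\infty,j)=\frac{h(\lambda\gamma_j,w_j)}{S_\lambda},\qquad g_\lambda(i,j)=(1-p_i)\delta_{ij}+p_i\,g_\lambda(\infty,j).\tag{2.3}$$

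This also holds in the degenerate case, with $p_i=1$.

REMARK 2.2. The process enters a finite set with probabilities proportional to $w$, and $w\equiv1$ gives the K$(\gamma,0)$-process of [11]. By (2.3), $\gamma$ is a reversible measure. If $\sum\gamma_i=\infty$, then $g_\lambda(j,j)\to0$ as $\lambda\to0$, so there is no stationary distribution.

LEMMA 2.3. *Let $Y_N$ be reversible Markov chains on $\{1,\dots,2^N\}$, and let the starting point $\infty$ stand for a given initial law. Suppose that their Green kernels converge to (2.3) for all $i\le\infty$, $j<\infty$ and rational $\lambda>0$. Then, for $0<t_1<\dots<t_k$, the law of $(Y_N(t_1),\dots,Y_N(t_k))$ converges in total variation to that of $(Y(t_1),\dots,Y(t_k))$, both started at $\infty$.*

PROOF. By reversibility, $\Pi^N_t(j,j)$ is a mixture of functions $e^{-ct}$, $c\ge0$. It is therefore nonincreasing, with derivative bounded by $1/t$. Any subsequential limit is continuous on $(0,\infty)$ and has the Laplace transform of $\Pi_t(j,j)$, so it equals $\Pi_t(j,j)$ almost everywhere. Equality holds everywhere, since $e^{tw_j/\gamma_j}\Pi_t(j,j)$ is nondecreasing (in the degenerate case $\Pi_t(j,j)$ is constant).

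The hitting time $H$ of $j$ from $i\neq j$ has Laplace transform $g^N_\lambda(i,j)/g^N_\lambda(j,j)$, so it converges in law. The limit is $0$ in the degenerate case. Otherwise it is the hitting time for $Y$, which has no atoms because a subordinator with infinite Lévy measure has continuous marginals. Hence

$$\Pi^N_t(i,j)=E_i[\Pi^N_{t-H}(j,j);\,H\le t]\to\Pi_t(i,j).$$

The Markov property and Scheffé's lemma finish the proof. □

**3. A characterization result.** Let $Z$ be the sum of a Poisson$(q/R)$ number of independent exponentials of mean $R$, and put $K_Rf(q)=Ef(Z)$. This is the semigroup of Feller's branching diffusion. Since $Ee^{-cZ}=\exp\{-q/(R+1/c)\}$, it describes resistors in series:

$$f(q)=1-Ee^{-qC}\quad\Longrightarrow\quad K_Rf(q)=1-Ee^{-q/(R+1/C)}.\tag{3.1}$$

Also $K_RK_{R'}=K_{R+R'}$. The variable $Z$ has mean $q$ and variance $2qR$. If $f\ge0$ is concave and nondecreasing, then $f(Z)\ge f(q)(1\wedge Z/q)$, and so

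$$(1-\sqrt{\rho/q})_+\,f(q)\le K_{2\rho}f(q)\le f(q).\tag{3.2}$$

Let $e_z(q)=q^z$, $0<z<1$. Jensen's inequality, with and without conditioning on the Poisson variable, gives

$$K_Re_z(q)\le q^z\wedge qR^{z-1}.\tag{3.3}$$

Let $\mathcal C$ be the class of concave nondecreasing $f\ge0$ on $[0,\infty)$ such that $\sup_q f(q)/q^z<\infty$ for every $z\in(0,1)$. Define

$$\mathcal Lf(q)=\int_0^\infty\big[K_{2\rho}f(q)-f(q)1_{\{\rho\le1\}}\big]\frac{d\rho}\rho.$$

By (3.2) and (3.3), the integral converges and is continuous in $q>0$, both for $f\in\mathcal C$ and for $f=e_{1/2}$.

THEOREM 3.1. *There is exactly one nonzero $\Psi\in\mathcal C$ such that*

$$\mathcal L\Psi=\tfrac12\Psi^2.\tag{3.4}$$

*It has the form $\Psi(q)=\int(1-e^{-qw})\,\nu(dw)$, where $\nu$ is an infinite measure on $(0,\infty)$ with $\int w^z\nu(dw)<\infty$ for all $z\in(0,1)$.*

Existence and the representation are proved in Section 4.4. Uniqueness follows from the next lemma, a maximum principle of the kind usual for logistic equations.

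LEMMA 3.2. *Let $f,g\in\mathcal C$ satisfy $\mathcal Lf\ge f^2/2$, $\mathcal Lg\le g^2/2$ and $g\not\equiv0$. Then $g(q)\ge2\log q-4$ and $f\le g$.*

PROOF. We have $g>0$ on $(0,\infty)$, and (3.2) gives $\mathcal Lg\ge(\log q-2)g$. This proves the first claim.

Put $e=e_{1/2}$. By scaling, $\mathcal Le=(\log q+\chi)e$ for a constant $\chi$. Suppose that $f>g$ somewhere. Then there is $k_*>1$ such that $k=\sup f/(g+\varepsilon e)\ge k_*$ for all small $\varepsilon$. Since $f/e$ vanishes at $0$ and at $\infty$, the supremum is attained at some $q_\varepsilon$. At that point,

$$\tfrac12k^2(g+\varepsilon e)^2\le\mathcal Lf\le k\,\mathcal L(g+\varepsilon e)\le k\big[\tfrac12g^2+\varepsilon(\log q_\varepsilon+\chi)e\big].$$

Therefore $(k_*-1)g^2\le2\varepsilon e\,(\log q_\varepsilon+\chi-g)$ at $q_\varepsilon$. By the first claim, the right side can be positive only on a fixed compact subset of $(0,\infty)$. There $g$ is bounded below, which is a contradiction for small $\varepsilon$. □

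## 4. Computation of capacities.

4.1. *The escape conductance.* From now on $\mathbb P,\mathbb E$ refer to the environment, and inequalities are meant for large $N$. Put $\tau_x=e^{\beta\sqrt N(E_x-u_N)}$ and $\rho_x=1/\tau_x$. We consider any chain $X$ that jumps from $x$ to a neighbor $y$ at rate $c_{xy}/\tau_x$, where

$$(\rho_x+\rho_y)^{-1}\le c_{xy}=c_{yx}\le(\rho_x\vee\rho_y)^{-1}.\tag{4.1}$$

The upper bound is the Metropolis dynamics and the lower bound is the heat-bath dynamics.

Let $r=\lfloor N^{0.8}\rfloor$, $\kappa=e^{-N^{0.55}}$ and $m_y=1\wedge e^{\beta\sqrt NE_y}$. Let $B_x$ be the ball of radius $r$ about $x$, and $\partial B_x$ the sphere of that radius. We define two effective conductances in $B_x$, in both cases *with $\rho_x$ replaced by $0$*.

- $W_x$ is the conductance from $x$ to $\partial B_x$ when each edge $yz$ has resistance $\rho_y\vee\rho_z$.
- $w_x$ is the conductance from $x$ to an extra vertex, joined to each $y\in\partial B_x$ by a conductance $\kappa m_y$, when each edge $yz$ has resistance $\rho_y+\rho_z$.

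Then $w_x\le W_x$, and both depend only on the environment in $B_x\setminus\{x\}$. See [15] for the facts on networks used below. Set $f^w(q)=1-\mathbb Ee^{-qw_x}$ and $f^W(q)=1-\mathbb Ee^{-qW_x}$.

Let $F(a)=1-e^{-a}$, and let $\sigma(t)$ be the largest root of $\sigma=F(e^t\sigma)$. This is the survival probability of a Poisson$(e^t)$ branching process, and it vanishes for $t\le0$. For $t>0$ we have $t=\log\int_0^1(1-v\sigma)^{-1}dv$, which is a convex function of $\sigma$. So $\sigma$ is continuous, increasing and concave on $[0,\infty)$, with $c(t\wedge1)\le\sigma(t)\le2t$.

THEOREM 4.1. *Let $f$ be either $f^w$ or $f^W$.*

(i) *For $z\in(0,1)$ and $q>0$, $f(q)\le C_zq^z/s$. For $q\ge1$, $f(q)\le2\sigma((\log q+4)/s)$.*

(ii) *$sf(q)\to\Psi(q)$ for every $q>0$.*

(iii) *If $a=a_N\to\infty$, then $f(e^a)\sim\sigma(a/s)$.*

We shall use $U(\rho)=N\mathbb P(\rho_x\le\rho)$. The function $\log U(e^\xi)$ is concave, with value $0$ and slope $1/s$ at $\xi=0$. The Gaussian hazard rate is $1$-Lipschitz. These facts and the form of $\varphi$ give, for each fixed $\ell$,

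$$U(\rho)\le\rho^{1/s},\qquad\log U(e^\xi)\sim\xi/s\quad\text{uniformly for }0<\xi\le\ell s,\tag{4.2}$$

$$s\rho\,U'(\rho)\le(1\vee\rho)^{1/s},\qquad s\rho\,U'(\rho)\to1\quad\text{for each }\rho.\tag{4.3}$$

4.2. *Upper bound.* Give the vertices of the $N$-ary tree i.i.d. labels distributed as $\rho_x$, except for the root, whose label is $\rho$. The resistance of an edge is the larger of its two labels. Let $\phi_j(q,\rho)=1-\mathbb Ee^{-qC}$, where $C$ is the conductance from the root to generation $j$. This function is nonincreasing in $j$ and $\rho$, and concave in $q$. With $F_N(a)=1-(1-a/N)^N$, (3.1) gives

$$\phi_{j+1}(q,\rho)=F_N\Big(\int K_{\rho\vee\rho'}[\phi_j(\cdot,\rho')](q)\,dU(\rho')\Big).\tag{4.4}$$

We abbreviate $\phi_j=\phi_j(\cdot,0)$.

LEMMA 4.2. $f^W\le\phi_r$.

PROOF. The unit current from $x$ to $\partial B_x$ is acyclic, so it is the mean of a random self-avoiding path. Stopping this path after $r$ steps gives a unit flow on the tree of self-avoiding paths from $x$. That flow has no larger energy, because the current through each edge is split among its copies in the tree. So $W_x$ is at most the conductance of this tree to depth $r$.

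For a self-avoiding path $\omega$, let $C_j(\omega,\rho)$ be the conductance of the tree of its $j$-step continuations, with label $\rho$ at the tip. It depends only on the sites off $\omega$, and

$$C_{j+1}(\omega,\rho)=\sum_y\big(\rho\vee\rho_y+1/C_j(\omega y,\rho_y)\big)^{-1}.$$

The sum has at most $N$ terms, each increasing in the independent variables $\tau$. By Harris' inequality, its Laplace transform is at least the product of the transforms of the terms. Conditioning on $\rho_y$ and using (3.1), we obtain $1-\mathbb Ee^{-qC_j(\omega,\rho)}\le\phi_j(q,\rho)$ by induction. □

LEMMA 4.3. *Uniformly in $j\ge r/2$, we have $\phi_j(q)\le C_zq^z/s$ for $q>0$, and $\phi_j(q)\le(1+o(1))\sigma((\log q+4)/s)$ uniformly in $q\ge1$.*

PROOF. Fix $z_0<1$, let $0<z\le z_0$, and put $b=e^{2/(1-z_0)}$. By (3.3), integration by parts and (4.2),

$$\int K_\rho e_z(q)\,dU(\rho)\le q^z(1-z)\int_q^\infty\Big(\frac q\rho\Big)^{1-z}U(\rho)\frac{d\rho}\rho\le\frac{1-z}{1-z-1/s}\,q^{z+1/s}.$$

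We also have $F_N\le(1+1/N)F$, since $e^{-a}-(1-a/N)^N\le a^2e^{-a}/N$ and $a^2\le e^a-1$. So $\tilde\phi_j=\phi_j/(1+1/N)$ satisfies

$$\tilde\phi_j\le Ae_z\quad\Longrightarrow\quad\tilde\phi_{j+1}(q)\le F\big((bq)^{1/s}Aq^z\big).$$

Let $A_z=\sup_qq^{-z}\sigma(s^{-1}\log(bq))$. Then $c/s\le A_z\le C_z/s$. By the definition of $\sigma$, $F((bq)^{1/s}A_zq^z)\le A_zq^z$ for all $q$. Applying this at the point $\Theta^{1/(z+1/s)}q$, we get

$$\tilde\phi_j\le\Theta A_ze_z\quad\Longrightarrow\quad\tilde\phi_{j+1}\le\Theta^{zs/(zs+1)}A_ze_z.$$

Now $\phi_1(q)\le Nq^z\mathbb E\tau_x^z$, so we may start with $\Theta=e^{CN}$. Since $r/s\gg\log N$, we obtain $\phi_j\le(1+o(1))A_ze_z$ for $j\ge r/2$, uniformly in $z\le z_0$. This proves the first bound.

For the second, take $z_0=1/2$, so that $b=e^4$. Given $q\ge1$, let $z$ be the slope at $\xi=\log q$ of the concave function $\log\sigma((\xi+4)/s)$. Then $0<z\le1/4$ and $A_zq^z=\sigma((\log q+4)/s)$. □

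LEMMA 4.4. *Every subsequence has a further subsequence along which $\limsup sf^W\le\Psi^+$, for some $\Psi^+\in\mathcal C$ with $\mathcal L\Psi^+\ge(\Psi^+)^2/2$.*

PROOF. By monotonicity in $j$ and Lemma 4.3, there is $j=j_N\in[r/2+1,r)$ such that

$$\int_0^\infty(\phi_{j-1}-\phi_{j+1})e^{-q}\,dq\le C/(rs)=o(s^{-2}).$$

Pass to a subsequence along which $s^2(\phi_{j-1}-\phi_{j+1})\to0$ almost everywhere, and the concave functions $s\phi_{j-1},s\phi_j,s\phi_{j+1}$ converge. They have a common limit $\Psi^+\in\mathcal C$. Since $F_N^{-1}(v)=v+(\frac12+o(1))v^2$ as $v\to0$ and $N\to\infty$, and $U(1)=1$, (4.4) gives for almost every $q$

$$\tfrac12\Psi^+(q)^2=\lim_N\int\Big[K_\rho[s\phi_j(\cdot,\rho)](q)-s\phi_j(q)1_{\{\rho\le1\}}\Big]\,s\,dU(\rho).\tag{4.5}$$

For fixed $\rho$ and $q$, (4.4) also gives

$$\phi_j(q,\rho)\le U(\rho)K_\rho\phi_{j-1}(q)+\int_\rho^\infty K_{\rho'}\phi_{j-1}(q)\,dU(\rho').$$

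The last term is $O(s^{-2})$ by Lemma 4.3, (3.3) and (4.3). So $\limsup s\phi_j(\cdot,\rho)\le K_\rho\Psi^+$, and therefore $\limsup K_\rho[s\phi_j(\cdot,\rho)]\le K_{2\rho}\Psi^+$.

The bracket in (4.5) is nonpositive for $\rho\le1$ and at most $Cq\rho^{-1/2}$ for $\rho>1$. By (4.3) and the reverse Fatou lemma, $(\Psi^+)^2/2\le\mathcal L\Psi^+$ almost everywhere, hence everywhere by continuity. Finally, $f^W\le\phi_r\le\phi_j$. □

4.3. *Lower bound.* Fix $\ell_0\ge2$. Put $\rho^*=e^{\ell_0s}$, and call $y$ *open* if $\rho_y\le\rho^*$. Open sites have $m_y=1$. Let $M=\lceil\log N/\sqrt{\log\log N}\rceil$. Then

$$Ms^2/N\to0,\qquad e^{\ell_0M}/M!=o(1/N).\tag{4.6}$$

Set $\epsilon_k=1-(k+1)M/N$ and $\psi_r(q)=1-e^{-\kappa q}$. For $k<r$, define

$$\psi_k=F\Big(\epsilon_k\int_0^{\rho^*}K_{2\rho}\psi_{k+1}\,dU(\rho)\Big).\tag{4.7}$$

By (3.1) and induction, each $\psi_k$ has the form $1-Ee^{-qC}$, so it is concave and nondecreasing.

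LEMMA 4.5. $f^w\ge\psi_0$.

PROOF. We grow a tree from $x$. A vertex of generation $k<r$ has a set of $N-kM$ free coordinates. Its children are the open neighbors obtained by flipping a free coordinate, provided there are at most $M$ of them; otherwise it has no children. All children receive the same set of free coordinates, obtained by removing $M$ coordinates that include those just flipped. The children then span disjoint subcubes, in which no other site has been examined. So their subtrees are independent, and generation $r$ lies in $\partial B_x$.

Put $C(v)=\kappa$ in generation $r$, and $C(v)=\sum_y(2\rho_y+1/C(y))^{-1}$ otherwise, the sum being over the children of $v$. For an outward flow $I$, the squared currents leaving a vertex add up to at most the squared current entering it. Hence

$$\sum_y(\rho_y+\rho_{\mathrm{parent}(y)})I_y^2\le\sum_y2\rho_yI_y^2,$$

and Thomson's principle gives $w_x\ge C(x)$.

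Let $\tilde\psi_k(q)=1-\mathbb Ee^{-qC(v)}$ for $v$ in generation $k$, and let

$$a=(1-kM/N)\int_0^{\rho^*}K_{2\rho}\tilde\psi_{k+1}(q)\,dU(\rho)\le e^{\ell_0}.$$

Without the cap on the number of children, $\tilde\psi_k(q)$ would be at least $F(a)$. The cap costs at most $a$ times the probability that $M$ other neighbors are open, by subadditivity of $1-e^{-qc}$ in $c$. This cost is at most $ae^{\ell_0M}/M!$. By (4.6), $\tilde\psi_k(q)\ge F((1-1/N)a)$. Induction gives $\tilde\psi_k\ge\psi_k$. □

Choose $L=L_N\to\infty$ so slowly that $LMs^2/N\to0$, and put $k_0=\lfloor Ls\rfloor$. Then $\epsilon_k=1-o(1/s)$ for $k\le k_0$.

LEMMA 4.6. *For $k\le k_0$ and $28\le a\le s$, we have $\psi_k(e^a)\ge a/(4s)$. If $a\to\infty$ and $a\le\ell_0s$, then $\psi_0(e^a)\ge(1-o(1))\sigma(a/s)$.*

PROOF. For $1\le q\le\rho^*$, (4.2) and (4.3) give $\int_0^q\sqrt{\rho/q}\,dU\le2q^{1/s}/s\le4U(q)/s$. So by (3.2),

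$$\psi_k(q)\ge F\big(\epsilon_k(1-4/s)U(q)\,\psi_{k+1}(q)\big).\tag{4.8}$$

Put $y_i=\psi_{k+i}(e^{a+i/s})$ for $0\le i\le r-k$, and note that $a+r/s\le2s$. Concavity gives $\psi_{k+i+1}(e^{a+i/s})\ge e^{-1/s}y_{i+1}$. By (4.2), (4.6) and (4.8), $y_i\ge F(e^{\xi_i}y_{i+1})$ with

$$\xi_i=\frac{3(a+i/s)}{4s}-\frac7s-\frac i{4s^2}\ge\frac a{2s}+\frac i{2s^2}.$$

Since $F(v)\ge v/(1+v)$, we have $1/y_i\le1+e^{-\xi_i}/y_{i+1}$. Also $y_{r-k}\ge\kappa/2$. Hence

$$\frac1{y_0}\le\sum_{i\ge0}e^{-ia/(2s)}+\frac2\kappa e^{-cr^2/s^2}\le2+\frac{2s}a,$$

because $r^2/s^2\ge N^{0.6}$. This proves the first claim.

For the second, (4.8) gives $\psi_k(e^a)\ge F(e^t\psi_{k+1}(e^a))$ for $k<k_0$, with $t\sim a/s$. The first claim gives $\psi_{k_0}(e^a)\ge c\sigma(t)$. The derivative of $\log(F(v)/v)$ is at most $-c$ on bounded sets. So for $v\le(1-\eta)\sigma(t)$ we have $F(e^tv)/v\ge e^{c\eta t}$. The map $v\mapsto F(e^tv)$ is increasing and $k_0t\to\infty$, so $k_0$ iterations bring us above $(1-\eta)\sigma(t)$, for each $\eta>0$. □

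LEMMA 4.7. *Every subsequence has a further subsequence along which $\liminf sf^w\ge\Psi^-$, for some nonzero $\Psi^-\in\mathcal C$ with $\mathcal L\Psi^-\le(\Psi^-)^2/2$.*

PROOF. Let $\delta=1/(s\sqrt L)$ and $\psi=\min_{0\le k\le k_0}(1+\delta)^k\psi_k$. This function is concave and nondecreasing, and $\psi\le\psi_0\le f^w\le C_zq^z/s$. For fixed $q$, Lemma 4.6 and concavity give $\psi_k(q)\ge c_q/s$ for all $k\le k_0$. Along a subsequence, therefore, $s\psi$ converges to a nonzero $\Psi^-\in\mathcal C$.

Since $(1+\delta)^{k_0}\to\infty$, the minimum defining $\psi(q)$ is eventually attained at some $k<k_0$. Use (4.7), the bound $\psi_{k+1}\ge(1+\delta)^{-k-1}\psi$, and the concavity of $F$. This gives

$$\psi(q)\ge F\Big((1-o(1/s))\int_0^{\rho^*}K_{2\rho}\psi(q)\,dU(\rho)\Big).$$

Apply $F^{-1}$, subtract $\psi(q)$ and multiply by $s^2$. We get

$$\tfrac12(s\psi(q))^2+o(1)\ge\int_0^{\rho^*}\big[K_{2\rho}[s\psi](q)-s\psi(q)1_{\{\rho\le1\}}\big]\,s\,dU(\rho).$$

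By (3.2), (3.3), (4.3) and dominated convergence, the right side tends to $\mathcal L\Psi^-(q)$. □

4.4. *Proof of Theorems 3.1 and 4.1.* Part (i) of Theorem 4.1 follows from Lemmas 4.2 and 4.3. Part (iii) follows from these and Lemmas 4.5 and 4.6 when $a/s$ is bounded. When $a/s\to\infty$, it follows by monotonicity, since $\sigma(\infty)=1$.

Along a subsequence, Lemmas 4.4 and 4.7 give

$$\Psi^-\le\liminf sf^w\le\limsup sf^W\le\Psi^+.$$

Lemma 3.2 gives $\Psi^+\le\Psi^-$. The two functions thus coincide and solve (3.4). Uniqueness implies (ii).

As a limit of Laplace exponents of subordinators, $\Psi$ is itself one. The bounds $\Psi(q)\le C_zq^z$ exclude drift and killing. They also give $\nu(v,\infty)\le2\Psi(1/v)\le2C_zv^{-z}$ for all $z\in(0,1)$, and hence the stated moments. The measure $\nu$ is infinite because $\Psi$ is unbounded, by Lemma 3.2. □

**5. Dirichlet forms approach.** The chain $X$ has the Dirichlet form $\mathcal E(f)=\sum c_{xy}(f(x)-f(y))^2$ on $L^2(\tau)$, the sum being over edges. Let $\pi$ be the probability measure proportional to $m$, and write $\bar f=\pi(f)$.

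Proposition 3.1 of [7] states that, almost surely for large $N$, the chain with conductances $e^{\beta\sqrt N(E_x\wedge E_y)}$ and reversible measure $m$ has spectral gap at least $N^{-C}$, for a constant $C$. In our normalization this implies

$$\sum_ym_y(f(y)-\bar f)^2\le e^{N^{0.51}}\mathcal E(f)\quad\text{for all }f.\tag{5.1}$$

Let $n(v)=2^N\mathbb P(\tau_x>v)$ and $\tau^*=e^{\beta\sqrt N(v_N-u_N)}$, so that $n(\tau^*)=1$. The function $\log n$ is concave in $\log v$. Writing $-\iota(v)$ for its slope, the Gaussian hazard rate gives

$$\iota(v)=\alpha+O\Big(\frac{\log N+|\log(v/\tau^*)|}N\Big),\qquad n(\gamma v)\le\gamma^{-\iota(v)}n(v)\quad(\gamma>0).\tag{5.2}$$

In particular $n(t_N)\sim s$. Put $\theta=\tau^*e^{-N/4}$, and let $D=\{x:\tau_x>\theta\}$ be the set of *deep* sites. Let $R=\sum_{y\notin D}\tau_y$.

LEMMA 5.1. *There are events $\Omega_N$, with $\mathbb P(\Omega_N)\to1$, on which (5.1) and the following hold.*

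(a) *Sites with $\tau>\theta/N$ are at mutual distance greater than $2r$.*

(b) *$R\le\tau^*e^{-cN}$ and $\sum_y\tau_y\le N\tau^*$.*

(c) *$\pi(\bigcup_{x\in D}B_x)\le e^{-cN}$ and $\mu(\{y:E_y<-\log N\})\le1/N$.*

PROOF. By (5.2), $n(\theta/N)\le e^{N/4}$, while a ball of radius $2r$ has $e^{o(N)}$ sites. The expected number of pairs violating (a) is thus at most $2^{-N}e^{N/2+o(N)}\to0$.

Next, $\mathbb ER\le\int_0^\theta n(v)\,dv\le\tau^*e^{-cN}$. Also $\mathbb E\sum_y(\tau_y\wedge N\tau^*)=o(N\tau^*)$ and $n(N\tau^*)\to0$. These give (b). Part (c) follows from Markov's inequality and the fact that $\sum_ym_y\ge2^{N-2}$ with high probability. □

Fix $\lambda>0$ and a time scale $T=T_N\ge\tau^*e^{-o(N)}$. Let $g$ be the Green kernel of $X(T\,\cdot)$, normalized as in Section 2.2. Let $S^w,g^w$ be given by (2.2) and (2.3), with index set $D$ and parameters $(\tau_x,Tw_x)$. Define $S^W,g^W$ likewise. We write $\|\cdot\|$ for total variation distance.

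PROPOSITION 5.2. *There are constants $\varepsilon_N\to0$ such that the following hold on $\Omega_N$.*

(i) *For $x\in D$,*
$$g^W(x,x)-R/\tau_x\le g(x,x)\le(1+\varepsilon_N)g^w(x,x).$$

(ii) *Let $\Delta_x$ be the difference of the two bounds in* (i). *For $x,y\in D$,*
$$|g(y,x)-(1+\varepsilon_N)g^w(y,x)|\le(\Delta_x\Delta_y\tau_x/\tau_y)^{1/2}.$$

(iii) *Suppose that, along a sequence of environments, $S^W+\lambda R\sim S^w$ and*
$$\lim_{K\to\infty}\limsup_Ng^w(\infty,\{x:\tau_x>KTw_x\})=0.$$
*Then $\|g(\mu,\cdot)-g^w(\infty,\cdot)\|\to0$.*

PROOF. Let $\mathcal E_\lambda(f)=T\mathcal E(f)+\lambda\sum\tau_yf(y)^2$, and let $G$ be its inverse matrix. Then $g(y,x)=\lambda\tau_xG(y,x)$. For $a=((a_x)_{x\in D},a_\infty)$, put

$$\begin{aligned}Q^w(a)&=\sum_{x\in D}\big[Tw_x(a_x-a_\infty)^2+\lambda\tau_xa_x^2\big]\\&=S^wa_\infty^2+\sum_{x\in D}(Tw_x+\lambda\tau_x)(a_x-p_xa_\infty)^2,\end{aligned}\tag{5.3}$$

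where $p_x=Tw_x/(Tw_x+\lambda\tau_x)$. Its inverse $G^w$ satisfies $g^w(y,x)=\lambda\tau_xG^w(y,x)$. Define $Q^W,G^W$ in the same way.

By (a), the balls $B_x$, $x\in D$, are disjoint, and replacing $\rho_x$ by $0$ changes the resistances $\rho_x+\rho_y$ by a factor of at most $1+1/N$. Test the Dirichlet principle for each $w_x$ with $f-\bar f$, sum over $x$, and use (5.1). This gives

$$\sum_{x\in D}w_x(f(x)-\bar f)^2\le\Big(1+\frac1N\Big)\mathcal E(f)+\kappa\sum_ym_y(f(y)-\bar f)^2\le(1+\varepsilon_N)\mathcal E(f).$$

Hence

$$Q^w(f|_D,\bar f)\le(1+\varepsilon_N)\mathcal E_\lambda(f).\tag{5.4}$$

Conversely, let $a$ take values in $[0,1]$. Put $f_a=a_\infty+\sum_{x\in D}(a_x-a_\infty)V_x$, where $V_x$ is the equilibrium potential defining $W_x$, extended by $0$. Then $0\le f_a\le1$, and

$$\mathcal E_\lambda(f_a)\le Q^W(a)+\lambda R,\qquad|\bar f_a-a_\infty|\le e^{-cN}.\tag{5.5}$$

By duality, (5.4) shows that $(1+\varepsilon_N)G^w-G$ is positive semidefinite on $D\times D$. This gives the upper bound in (i). For the lower bound, use $1/G(x,x)=\min\{\mathcal E_\lambda(f):f(x)=1\}$, and apply (5.5) to the corresponding minimizer of $Q^W$. We get $1/g(x,x)\le1/g^W(x,x)+R/\tau_x$, which suffices. Part (ii) is the Cauchy–Schwarz inequality for the semidefinite matrix above.

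For (iii), let $u$ minimize $\mathcal E_\lambda$ subject to $\bar u=1$, and let $\Sigma=\mathcal E_\lambda(u)$. Then $g(\pi,x)=\lambda\tau_xu(x)/\Sigma$. By (5.5), $\Sigma\le(1+o(1))(S^W+\lambda R)$. Comparing with (5.3) and (5.4), we find

$$\Sigma\sim S^w,\qquad\sum_{x\in D}\lambda\tau_x(u(x)-p_x)^2=o(S^w).$$

On $D_K=\{x\in D:\tau_x\le KTw_x\}$ we have $\sum\lambda\tau_x\le(1+\lambda K)S^w$. By Cauchy–Schwarz,

$$\sum_{x\in D_K}\lambda\tau_x|u(x)-p_x|=o(S^w).$$

Now $g^w(\infty,x)=\lambda\tau_xp_x/S^w$, and both kernels are probability measures. Letting $K\to\infty$ gives $\|g(\pi,\cdot)-g^w(\infty,\cdot)\|\to0$.

It remains to replace $\pi$ by $\mu$. For any set $A$, the function $f=g(\cdot,A)$ takes values in $[0,1]$, and

$$\mathcal E_\lambda(f)=\lambda\sum_{y\in A}\tau_yf(y)\le\lambda N\tau^*.$$

So $\mathcal E(f)\le e^{o(N)}$. By (5.1), the sum of $(f(y)-\bar f)^2$ over $\{E_y\ge-\log N\}$ is at most $e^{o(N)}$. With (c), this gives $\mu(f)-\pi(f)\to0$, uniformly in $A$. □

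**6. A scaling limit for the Metropolis dynamics.** We distinguish three regimes for a deterministic time scale $T=T_N$:

- (A) $T/t_N\to0$ and $\log(t_N/T)=o(N)$;
- (B) $T=t_N$;
- (C) $T/t_N\to\infty$.

In (A) and (B), put $\zeta=1/s$, $d=T$ and $\nu_*=\nu$. In (C), put $\zeta=\sigma(s^{-1}\log(T/t_N))$, $d=\zeta^{1/\alpha}\tau^*$ and $\nu_*=\delta_\infty$. The rescaled parameters are

$$\hat\gamma_x=\tau_x/d,\qquad\hat w_x=Tw_x/d,\qquad\hat W_x=TW_x/d.$$

Label the sites $1,2,\dots$ in decreasing order of $h(\hat\gamma_x,\hat W_x)$, and let $Y_N(t)$ be the label of $X(Tt)$. Let $(\gamma_i,w_i)$ be the points of a Poisson process with intensity

$$\alpha\gamma^{-1-\alpha}\,d\gamma\;\nu_*(dw),\tag{6.1}$$

listed in decreasing order of $h(\gamma_i,w_i)$.

THEOREM 6.1. *Let $X$ satisfy (4.1) and start from $\mu$. In regimes* (B) *and* (C), *the environments and the Poisson process can be coupled so that, almost surely:*

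(i) *$(\hat\gamma_i,\hat W_i)\to(\gamma_i,w_i)$ for every $i$;*

(ii) *for all $0<t_1<\dots<t_k$, the quenched law of $(Y_N(t_1),\dots,Y_N(t_k))$ converges in total variation to the corresponding law for the K$(\gamma,w)$-process started at $\infty$.*

REMARK 6.2. In (B), condition (2.1) holds because $\int w^{1-\alpha}\nu(dw)<\infty$ and $\int_0^1\gamma^{-1-\alpha}d\gamma=\infty$. Since $\nu$ is infinite, $\sum\gamma_i=\infty$, so the limit has no stationary distribution. In (C), the limit is the degenerate process with Poisson–Dirichlet$(\alpha)$ marginals. We make no claim in the Skorohod topology, which is sensitive to brief excursions from a trap.

LEMMA 6.3. *Let $n_0=\zeta n(d)$, which tends to $\infty$ in* (A) *and to $1$ in* (B) *and* (C). *With probability tending to one, the family $(\hat\gamma_x,\hat w_x,\hat W_x)_{x\in D}$ coincides with a family obtained from $2^N$ i.i.d. triples by discarding those with first coordinate at most $\theta/d$. Its mean measure $M_N$ has the following properties.*

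(i) *$M_N/n_0$ converges vaguely, on $\{0<\gamma<\infty,\ 0<W\le\infty\}$, to the measure (6.1) placed on the diagonal $w=W$.*

(ii) *In* (A) *and* (B), *the integral of $\gamma\wedge W$ against $M_N/n_0$ outside $\{\gamma,W\in[\varepsilon,1/\varepsilon]\}$ vanishes as $N\to\infty$ and then $\varepsilon\to0$. In* (C), *the same holds for $\gamma\wedge W\wedge1$ outside $\{\gamma\in[\varepsilon,1/\varepsilon],\ W\ge\varepsilon\}$.*

PROOF. Condition on $D$ and on the values of $\tau$ there. Generate the other sites from an independent copy $\tau'$ of the environment, resampling those with $\tau'>\theta$. As in Lemma 5.1, with high probability the balls $B_x$, $x\in D$, are disjoint and contain no resampled site. Computed from $\tau'$ in disjoint balls, the pairs $(w_x,W_x)$ are i.i.d. and independent of the depths. This gives the coupling, and shows that $M_N/n_0$ is a product measure.

By (5.2), its first factor converges to $\alpha\gamma^{-1-\alpha}d\gamma$ and has tail at most $\gamma^{-\iota(d)}$, where $\iota(d)\to\alpha$. The second factor is $\zeta^{-1}\mathbb P((\hat w,\hat W)\in\cdot)$.

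In (A) and (B), Theorem 4.1(ii) shows that both marginals of this factor converge to $\nu$. As $w\le W$, the limit is carried by the diagonal. Theorem 4.1(i) gives $s\mathbb P(W>v)\le C_zv^{-z}$, so $s\mathbb EW^z$ is bounded for every $z\in(0,1)$.

In (C), let $a=\log(T/t_N)$. Then $d/t_N=(s\zeta)^{1/\alpha}$ lies in $[1,(2a)^{1/\alpha}]$, so $\log(T/d)\sim a$. By Theorem 4.1(iii), $\zeta^{-1}(1-\mathbb Ee^{-q\hat w})\to1$ for all $q>0$, and likewise for $\hat W$. Thus both marginals converge to $\delta_\infty$. Theorem 4.1(i) and the concavity of $\sigma$ give

$$\mathbb P(\hat W>v)\le C\zeta(1+\log(1/v)),\qquad v\le1.$$

So $\zeta^{-1}\mathbb E(\hat W\wedge1)^z$ is bounded for every $z\in(0,1)$.

This proves (i). For (ii), choose $0<z_-<\alpha<z_+<1$ and use

$$\gamma\wedge W\le(\gamma^{z_-}\wedge\gamma^{z_+})(W^{1-z_-}+W^{1-z_+}),$$

with $W\wedge1$ in place of $W$ in (C). By the bounds just obtained, each factor is uniformly integrable under its own marginal. □

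PROOF OF THEOREM 6.1. By Lemma 6.3, the triples converge in law to the Poisson process. Jointly with this, $S^w/d$ and $S^W/d$ converge to $S_\lambda$ for all rational $\lambda$. The values $h(\gamma_i,w_i)$ are distinct and summable, while sites outside $D$ have $h(\hat\gamma_x,\hat W_x)\le\theta/d\to0$. So the ranked triples converge too.

By Skorohod's representation theorem, we may assume that these convergences are almost sure and that $\Omega_N$ occurs eventually. Then $R/d\to0$, and $g^w,g^W$ converge to (2.3). In particular, $g^w(\infty,\cdot)$ converges in total variation, so the hypotheses of Proposition 5.2(iii) hold. Also $\Delta_i\to0$ for each label $i$. Proposition 5.2 now gives convergence of the Green kernels of $Y_N$, and Lemma 2.3 applies. □

6.1. *Approach to equilibrium.* Let $x_1,x_2,\dots$ be the sites in increasing order of energy. Let $H_i$ be the hitting time of $x_i$, and put $\ell_i^N=-s^{-1}\log W_{x_i}$.

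THEOREM 6.4. (i) *Fix $\ell\in\mathbb R$ and write $\sigma=\sigma(\ell)$. The total variation distance between the quenched law of $X(t_Ne^{\ell s})$ and the Gibbs measure converges in law to*

$$\frac{(1-\sigma)^{1/\alpha}V'}{(1-\sigma)^{1/\alpha}V'+\sigma^{1/\alpha}V},$$

*where $V,V'$ are i.i.d. positive $\alpha$-stable variables.*

(ii) *The $\ell^N_i$ converge jointly in law to i.i.d. variables with distribution function $\sigma(\cdot)$. For each $i$, $s^{-1}\log(H_i/t_N)-\ell_i^N\to0$ in probability.*

REMARK 6.5. This rules out the limit proposed in [11], in which sites are labeled by energy. By (ii), which of $x_1,x_2$ is visited first is asymptotically determined by the environment. For the process of [11] it is decided by a fair coin, whatever the time scale.

Finite-dimensional convergence also fails, for every deterministic $T$. Along a subsequence, $s^{-1}\log(T/t_N)\to\ell\in[-\infty,\infty]$. If $\ell\le0$, the ground state is not reached on the scale $T$. If $\ell>0$, the positions at distinct times are asymptotically independent, by Theorem 6.1.

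PROOF OF THEOREM 6.4. By (5.2), the values $\tau_{x_i}/\tau^*$ converge, together with their sum, to the points $\Gamma_i$ of a Poisson process of intensity $\alpha\gamma^{-1-\alpha}d\gamma$. The coupling of Lemma 6.3 and Theorem 4.1(iii) show that the $\ell^N_i$ converge jointly to i.i.d. variables $\ell_i$, independent of $(\Gamma_i)$, with distribution function $\sigma$.

Let $\ell>0$ and $T=t_Ne^{\ell s}$. Then $d=\sigma^{1/\alpha}\tau^*$ and $\hat W_{x_i}=e^{(\ell-\ell_i+o(1))s}$. So the sites with bounded labels in Theorem 6.1 are the $x_i$ with $\ell_i<\ell$. The law of $X(T)$ is asymptotically the Gibbs measure conditioned on these sites. The distance in (i) therefore converges to

$$\sum_i\Gamma_i1_{\{\ell_i>\ell\}}\Big/\sum_i\Gamma_i,$$

which has the stated law by Poisson thinning. The case $\ell\le0$ follows because the distance is nonincreasing in time and $\sigma(0+)=0$.

For (ii), recall that $E_\mu e^{-\lambda H_i/T}=g(\mu,x_i)/g(x_i,x_i)$. If $\ell_i<\ell$, this ratio tends to $1$ by the proof of Theorem 6.1. If $\ell_i>\ell$, Proposition 5.2 gives $g(\mu,x_i)\to0$ and $g(x_i,x_i)\to1$. Since $\ell>0$ is arbitrary and $\ell_i$ has a continuous law on $(0,\infty)$, the claim follows. □

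6.2. *Aging.* For $t,t'>0$, consider the quenched correlation function

$$\Lambda_N(t,t')=P_\mu\big(X(Tt)=X(T(t+t'))\big),$$

and let

$$\Lambda^0(\vartheta)=\frac{\sin\pi\alpha}\pi\int_{\vartheta/(1+\vartheta)}^1v^{-\alpha}(1-v)^{\alpha-1}\,dv.$$

THEOREM 6.6. *In regime* (A), *$\Lambda_N(t,t')\to\Lambda^0(t'/t)$ in probability. In* (B), *it converges in law to $\sum_j\Pi_t(\infty,j)\Pi_{t'}(j,j)$. In* (C), *it converges in law to $\sum_j\gamma_j^2/(\sum_j\gamma_j)^2$.*

*Among scales $T\ge t_Ne^{-o(N)}$, the arcsine limit holds for all $t,t'$ if and only if $T/t_N\to0$.*

REMARK 6.7. The limit in (A) is in probability, whereas [13] gives an almost sure limit on shorter scales. Combining (A) and (B) by a diagonal argument shows that the limit process itself ages at small times: its correlation at times $(\varepsilon t,\varepsilon t')$ tends in probability to $\Lambda^0(t'/t)$ as $\varepsilon\to0$.

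PROOF OF THEOREM 6.6. Cases (B) and (C) follow from Theorem 6.1. Suppose that the arcsine limit holds for all $t,t'$ along a subsequence with $T\ge ct_N$. Then it also holds at $(t,t')=(1,1)$ and $(1,2)$ on a scale $k_NT$, with $k_N\to\infty$ slowly. This contradicts (C), where the limit does not depend on $t,t'$. It remains to treat (A).

Following [11], we first compute the double Laplace transform

$$c_N=\lambda\lambda'\iint e^{-\lambda t-\lambda't'}\Lambda_N(t,t')\,dt\,dt'=\sum_xg_\lambda(\mu,x)\,g_{\lambda'}(x,x).$$

Let $J$ be continuous with $|J|\le C(\gamma\wedge W)$. Lemma 6.3 and Chebyshev's inequality show that $n_0^{-1}\sum_{x\in D}J(\hat\gamma_x,\hat w_x,\hat W_x)$ converges in probability to the integral of $J(\gamma,w,w)$ against (6.1). The hypotheses of Proposition 5.2(iii) therefore hold in probability. By Lemma 6.3(ii), also $\max_xg^w_{\lambda'}(\infty,x)\to0$.

We may thus replace $g_\lambda(\mu,x)$ by $g^w_\lambda(\infty,x)$ in $c_N$. Proposition 5.2(i) gives

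$$\frac{\lambda'\hat\gamma_x}{\lambda'\hat\gamma_x+\hat W_x}-\frac R{\tau_x}\le g_{\lambda'}(x,x)\le\frac{\lambda'\hat\gamma_x}{\lambda'\hat\gamma_x+\hat w_x}+o(1).$$

The term $R/\tau_x$ is $o(1)$ on $\{\hat\gamma_x\ge\varepsilon\}$, and the other sites carry vanishing mass as $\varepsilon\to0$. Apply the law of large numbers above and substitute $\gamma=wv$. The factor $\int w^{1-\alpha}\nu(dw)$ cancels, leaving

$$c_N\to\frac{\int_0^\infty\frac{\lambda v}{1+\lambda v}\,\frac{\lambda'v}{1+\lambda'v}\,v^{-1-\alpha}\,dv}{\int_0^\infty\frac{\lambda v}{1+\lambda v}\,v^{-1-\alpha}\,dv}\qquad\text{in probability}.$$

This is the double Laplace transform of $\Lambda^0(t'/t)$; see [11], (5.62)–(5.66).

Reversibility lets us invert the transform pointwise. Pass to a subsequence along which the convergence is almost sure for all rational $\lambda,\lambda'$. Then $\Lambda_N\to\Lambda^0(t'/t)$ weak-$*$ in $L^\infty$. Since $\Lambda_N$ is nonincreasing in $t'$ and the limit is continuous,

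$$\int_I\Lambda_N(t,t')\,dt\to\int_I\Lambda^0(t'/t)\,dt\tag{6.2}$$

for every $t'>0$ and every bounded interval $I$.

Let $\Pi^N$ be the transition function of $X(T\,\cdot)$. For $0\le\delta\le\varepsilon$,

$$\Lambda_N(t+\delta,t')\ge\sum_x\Pi^N_t(\mu,x)\,\Pi^N_\varepsilon(x,x)\,\Pi^N_{t'}(x,x)\ge\Lambda_N(t,t')+\Lambda_N(t,\varepsilon)-1.$$

Averaging this inequality yields

$$\frac1\varepsilon\int_{t-\varepsilon}^t\big[\Lambda_N(u,t')+\Lambda_N(u,\varepsilon)-1\big]\,du\le\Lambda_N(t,t')\le\frac1\varepsilon\int_t^{t+\varepsilon}\Lambda_N(u,t')\,du+1-\Lambda_N(t,\varepsilon).$$

By (6.2) and $\Lambda^0(0+)=1$, the left inequality gives $\liminf\Lambda_N(t,t')\ge\Lambda^0(t'/t)$ for all $t,t'$. Applying this to $\Lambda_N(t,\varepsilon)$ in the right inequality, and letting $\varepsilon\to0$, gives the matching upper bound. □
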